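\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\frs}{\mathfrak s}
\newcommand{\chT}{\check{\mathbb T}}
\newcommand{\chY}{\check Y}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\unit}{\mathbf 1}
\newcommand{\iu}{\mathtt i}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Boxop}{\operatorname{Box}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tube}{\operatorname{Tube}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}

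\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum Cohomology and Periods via Brion's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iritani showed that the A-periods of a Calabi-Yau hypersurface in a toric
orbifold, formed from the Gamma class and an ambient $K$-class, are periods
of the Batyrev mirror over integral cycles. We give a short direct proof.
The hypergeometric series and the Gamma class, twisted sectors included,
come out together when Brion's formula for a polytope is applied to a
geometric series. The same calculation covers nef complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that solutions to the quantum differential equation
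of a Calabi-Yau orbifold $\cY$ are periods of its mirror. The Gamma class
singles out the solutions that should be periods over \emph{integral}
cycles. Using this class, Iritani \cite{Ir09,Ir11} attached a flat section
$\frs(\cE)$ of the Dubrovin connection to each $\cE\in K(\cY)$. Its pairing
\[
\Pi(\phi,\cE)=Q(\phi,\frs(\cE))
\]
with a section $\phi$, under the polarization $Q$, is called an
\emph{A-period}.

Suppose that $\iota\colon\cY\hookrightarrow\cX$ is a quasi-smooth
anticanonical hypersurface in an $n$-dimensional weak Fano Gorenstein toric
orbifold. Its Batyrev mirror \cite{Bat} is
\[
\chY_\alpha=\{W=1\}\subset\chT\cong(\C^\times)^n,\qquad
W(t)=\sum_{i=1}^{\ell}\alpha_it^{b_i},
\]
where the $b_i$ are nonzero\footnote{As in \cite[Section 6.4]{Ir11}, $W$ has
no constant term. A constant term can be absorbed by rescaling $\alpha$.}
lattice points of the fan polytope of $\cX$. For each sector $v\in\Boxop$ of
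$\cX$ there is a section $\Upsilon_v$, defined in \eqref{eq:Upsilon}, which
tends to the unit class $\unit_v$ in the large radius limit. Write
$\varsigma(\alpha)$ for the mirror map and
$\frac{dt}{t}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$.
We give a new proof of the main theorem of \cite{Ir11}.

\begin{theorem}[{Iritani \cite[Theorem 1.1]{Ir11}}]\label{thm:main}
Let $\cE\in\iota^*K(\cX)$ or $\cE=\cO_{\rm pt}$. Near the large radius limit
there is a flat family of integral cycles
$C_\cE\in H_{n-1}(\chY_\alpha;\Z)$ such that, for all $v\in\Boxop$,
\[
\Pi(\Upsilon_v,\cE)(\varsigma(\alpha))=\int_{C_\cE}\Res\omega_v,\qquad
\omega_v:=(-1)^{\age(v)}\age(v)!\,
\frac{\alpha^vt^v}{(W-1)^{\age(v)+1}}\frac{dt}{t}.
\]
\end{theorem}

The essential case is $\cE=\cO_\cY$, for which $C_\cE$ is the positive real
locus. In logarithmic coordinates this locus lies inside the polytope
$P=\{\alpha_it^{b_i}\le2\text{ for all }i\}$, whose normal fan is the fan of
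$\cX$. Its periods are read off from the jump of
\[
\int_P\frac{t^v}{u-W}\frac{dt}{t}
\]
across the real axis near $u=1$. We expand $1/(u-W)$ in a geometric series
and integrate each monomial by Brion's formula. The result is a sum over the
vertices of $P$, and the jump of each term is Dirichlet's integral over a
simplex, a ratio of $\Gamma$-functions. What we obtain is exactly the torus
localization formula for the A-period. This calculation occupies Sections
\ref{subsec:cube} and \ref{subsec:real}. With one more estimate it also
proves Iritani's version for complete intersections
\cite[Theorem 5.7]{Ir11}; see Theorem \ref{thm:ci}.

The theorem goes back to a conjecture of Hosono \cite{Hos}. The proof in
\cite{Ir11} takes Laplace transforms of both sides of the corresponding
identity for the oscillatory integral mirror to $\cX$. That identity,
\cite[Theorem 4.14]{Ir09}, rests on the equivariant hypergeometric system
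and an asymptotic determination of connection coefficients.
Aleshkin-Fang-Wang \cite{AFW} reproved it for Fano $\cX$ by Fourier
inversion and the evaluation of multiple Mellin-Barnes integrals. The
tropical method of Abouzaid-Ganatra-Iritani-Sheridan \cite{AGIS}, extended
by Yamamoto \cite{Ya22,Ya26}, gives the leading asymptotics of the periods.
In local mirror symmetry, Han \cite{Han} passed from such asymptotics to an
exact identity by hypergeometric duality. Lee \cite{Lee} recently matched
periods with hypergeometric series over $\C$, leaving integral structures
aside. Our proof of Theorem \ref{thm:main} needs no oscillatory integrals,
Picard-Fuchs equations, Mellin-Barnes integrals or asymptotic analysis of
periods. Nor does it need the assumption of \cite{Ir11} that the $b_i$
generate the lattice.

Several ideas are borrowed. The perturbation by a generic character
$t^\lambda$ and its link with localization are used in \cite{Ir09}. Polytope
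volumes enter the subject in \cite{AGIS}. Expanding in the monomials outside
a simplex and applying a regularized Dirichlet integral is a standard source
of $\Gamma$-series \cite{Beu,MH}. From \cite{Ir11} we take the recovery of a
period as a jump, the monodromy argument for line bundles, and the argument
for $\cO_{\rm pt}$, which is credited there to Przyjalkowski. The new step,
to our knowledge, is the use of Brion's formula to split the real period
exactly into these $\Gamma$-series.

In \cite[Theorem 6.9]{Ir11}, Theorem \ref{thm:main} is combined with further
results to identify two polarized variations of $\Z$-Hodge structure. We do
not revisit that application.

\section{Preliminaries}

\subsection{Toric Notation}
See \cite{BCS} for toric orbifolds. Let $\bN\cong\Z^n$ and $\bM$ be dual
lattices. Let $\cX$ be given by a projective simplicial fan $\Sigma$ in
$\bN_\R$ with ray vectors $b_1,\dots,b_m\in\bN$, and let $\Delta$ be their
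convex hull. The letter $\sigma$ always denotes a \emph{maximal} cone,
viewed also as a subset of $\{1,\dots,m\}$. Let $\varphi$ be the piecewise
linear function on $\Sigma$ with $\varphi(b_i)=1$. That $\cX$ is weak Fano
and Gorenstein means that $\varphi$ is convex and agrees on each $\sigma$
with some $\varphi_\sigma\in\bM$. Let $b_{m+1},\dots,b_\ell$ be any further
distinct nonzero lattice points of $\Delta$. They too satisfy
$\varphi(b_i)=1$. We use multi-index notation and the following conventions.
\begin{itemize}
\item $s_\bullet$ is the sum of the entries of a vector $s$.
\item For $\nu\in\bN_\C$, the vector $\nu^\sigma\in\C^\ell$ is defined by
$\nu=\sum_i\nu^\sigma_ib_i$ and $\nu^\sigma_i=0$ for $i\notin\sigma$.
\item $\mu_\sigma=[\bN:\sum_{i\in\sigma}\Z b_i]$ and
$\mu=\prod_\sigma\mu_\sigma$. Thus $\nu^\sigma\in\mu^{-1}\Z^\ell$ for
$\nu\in\bN$.
\item $D=(D_1,\dots,D_\ell)$ lists the toric divisor classes, with $D_i=0$
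for $i>m$. We set $\xi=D_\bullet=c_1(\cX)$.
\item $A$ denotes a large constant depending only on $\Sigma$ and the $b_i$.
It may change from line to line.
\end{itemize}
The components $\cX_v$ of the inertia stack are indexed by the set $\Boxop$
of lattice points $v=\sum v_ib_i$ such that $0\le v_i<1$ and
$\{i\mid v_i\neq0\}$ is a cone. The component $\cX_v$ is the transverse
intersection of the toric divisors with $v_i\ne0$, and $\cO(D_i)$ has age
$v_i$ along it. We write $\alpha^v=\prod\alpha_i^{v_i}$ and
$g=\age(v)=\sum v_i=\varphi(v)$.

\subsection{Two Fixed Point Formulas}
Let $\nu\in\bN_\C$ satisfy $\nu^\sigma_i\neq0$ for all $\sigma$ and
$i\in\sigma$. If $P\subset\bM_\R$ is a polytope with outer normal fan
$\Sigma$ and vertices $y_\sigma$, then \emph{Brion's formula}
\cite{Bri,Bar} reads
\begin{equation}\label{eq:Brion}
\int_Pe^{\langle\nu,y\rangle}dy=\sum_\sigma
\frac{e^{\langle\nu,y_\sigma\rangle}}{\mu_\sigma\prod_{i\in\sigma}\nu^\sigma_i}.
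\end{equation}
If $f$ is a homogeneous polynomial of degree $n$ in $\ell$ variables, then
the \emph{localization formula} \cite{AB,BV} reads
\begin{equation}\label{eq:loc}
\int_\cX f(D)=\sum_\sigma
\frac{f(\nu^\sigma)}{\mu_\sigma\prod_{i\in\sigma}\nu^\sigma_i}.
\end{equation}

\subsection{The Mirror Family}
Put $\chT=\Hom(\bN,\C^\times)$ and $x_i=\alpha_it^{b_i}$, so that
$W=x_\bullet$. We identify $\chT_\R=\Hom(\bN,\R_{>0})$ with $\bM_\R$ by
$y=\log t$. Our parameter is $a=\log\alpha\in\C^\ell$, which fixes all
powers of $\alpha$. For $h\notin\sigma$ set
$q_{\sigma,h}=\alpha_h\alpha^{-b_h^\sigma}$. The exponents of these
monomials generate the extended Mori cone, and the \emph{large radius limit}
is the limit in which all $q_{\sigma,h}$ tend to $0$. We work on
\[
U=\{a\in\C^\ell\mid |q_{\sigma,h}|<\epsilon
\text{ for all $\sigma$ and all $h\notin\sigma$}\}
\]
for a sufficiently small $\epsilon>0$. This set is convex and invariant
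under $\iu\R^\ell$, and it is nonempty because $\Sigma$ is projective.

\begin{lemma}\label{lem:polytope}
For $a\in U$ and $R\ge1/(2\ell)$, the set
$P_R=\{y\in\bM_\R\mid |x_i|\le R\text{ for all }i\}$ is a polytope with
outer normal fan $\Sigma$. At its vertex $y_\sigma$ we have $|x_i|=R$ for
$i\in\sigma$ and $|x_h|\le A\epsilon R$ for $h\notin\sigma$.
\end{lemma}
\begin{proof}
Define $y_\sigma$ by $|x_i|=R$ for $i\in\sigma$. At this point
$|x_h|/R=|q_{\sigma,h}|R^{\varphi_\sigma(b_h)-1}\le A\epsilon<1$, because
$\varphi_\sigma(b_h)\le\varphi(b_h)=1$. So $y_\sigma$ is a vertex with
normal cone $\sigma$. These cones already cover $\bN_\R$.
\end{proof}

\begin{lemma}\label{lem:trivial}
The hypersurfaces $\chY_\alpha$ are smooth and form a locally trivial family
over $U$.
\end{lemma}
\begin{proof}
Let $t\in\chY_\alpha$ and $R=\max|x_i|\ge1/\ell$. Then $\log|t|$ is a convex
combination of the vertices of $P_R$. Some $y_\sigma$ has weight at least
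$\kappa=1/\#\{\text{maximal cones}\}$ in it. Since $\log|x_h|$ is affine in
$\log|t|$, we get $|x_h|\le(A\epsilon)^\kappa R$ for $h\notin\sigma$. The
maximum $R$ is therefore attained at some $i\in\sigma$. As
$(b_i)_{i\in\sigma}$ is a basis, $dW=\sum x_ib_i\in\bN_\C$ has norm at least
$R/A$, which proves smoothness. Give $\chT$ an invariant Hermitian metric. A
velocity $\dot a$ lifts to a normal velocity of $\chY_\alpha$ of length
$|\sum\dot a_ix_i|/\|dW\|\le A\|\dot a\|$. The metric is complete, so these
lifts integrate along every path in $U$.
\end{proof}

Residues are normalized by
$\int_C\Res\omega=\frac1{2\pi\iu}\int_{\Tube(C)}\omega$. Here $\Tube$ is
Leray's map in the exact sequence of integral homology
\begin{equation}\label{eq:Leray}
0=H_{n+1}(\chT)\longrightarrow H_{n-1}(\chY_\alpha)
\xrightarrow{\ \Tube\ }H_n(\chT\setminus\chY_\alpha)
\longrightarrow H_n(\chT).
\end{equation}
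For real $a\in U$ let $C(a)$ be the compact cycle $\chY_\alpha\cap\chT_\R$,
oriented so that $\frac{dt/t}{dW}$ is positive. It varies continuously with
$a$. By Lemma \ref{lem:trivial} and the convexity of $U$, it extends to a
flat family $C(a)\in H_{n-1}(\chY_\alpha;\Z)$ over all of $U$.

\section{$\hGamma$-Integral Structure and A-Periods}

In this section we recall the definitions from \cite{Ir11} and write out the
left-hand side of Theorem \ref{thm:main}.

\subsection{Flat Sections and the $I$-Function}
Let $(\cdot,\cdot)$ be the orbifold Poincar\'e pairing of $\cY$. Let
$L(\tau,z)$ be the standard fundamental solution of its quantum differential
equation, asymptotic to $e^{-\tau/z}$ in the large radius limit. It
satisfies $(L(\tau,-z)\phi,L(\tau,z)\phi')=(\phi,\phi')$. For
$\tau\in H^2_{\rm orb}(\cY)$ it is homogeneous of degree zero, where
$\deg z=2$. As in \cite[Section 3.1]{Ir11} we take $L$ to be convergent; it
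will cancel from the A-periods. By definition
\begin{gather*}
\frs(\cE)=(2\pi\iu)^{1-n}L(\tau,1)\Psi(\cE),\qquad
\Psi(\cE)=\hGamma_\cY\cup(2\pi\iu)^{\deg_0/2}\inv^*\tch(\cE),\\
Q(\phi,\phi')=(2\pi\iu)^{n-1}\bigl((-1)^{\deg/2}\phi,\phi'\bigr).
\end{gather*}
Here $\inv$ is the involution of the inertia stack, $\deg_0$ is the degree
without the age shift, and $\hGamma_\cY=\hGamma(T\cY)$. The class $\tch$ is
additive and $\hGamma$ is multiplicative. On a sector where a line bundle
has age $f\in[0,1)$, they take the values $e^{2\pi\iu f+c_1}$ and
$\Gamma(1-f+c_1)$ respectively.

For $v\in\Boxop$ set
\[
\K_{v,\sigma}=\Bigl\{d\in\Q^\ell\Bigm|\sum d_ib_i=-v,\
d_h\in\Z_{\ge0}\text{ for }h\notin\sigma\Bigr\},\qquad
\K_v=\bigcup_\sigma\K_{v,\sigma}.
\]
An element $d\in\K_{v,\sigma}$ is freely determined by
$k=(d_h)_{h\notin\sigma}$. With $e_h$ the standard basis vectors,
\begin{equation}\label{eq:d}
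d=-v^\sigma+\sum_{h\notin\sigma}k_h(e_h-b_h^\sigma),\qquad
\alpha^d=\alpha^{-v^\sigma}\prod_{h\notin\sigma}q_{\sigma,h}^{k_h}.
\end{equation}
In particular
$d_\bullet+g=\varphi(v)-\varphi_\sigma(v)+\sum k_h(1-\varphi_\sigma(b_h))$
is a nonnegative integer. Write $\{-d\}=\sum\{-d_i\}b_i\in\Boxop$, where
braces denote fractional parts. The $I$-functions of $\cY$
are\footnote{The sum in \cite[Definition 4.5]{Ir11} has a larger index set.
Its other terms vanish by the Stanley-Reisner relations.}
\begin{gather*}
I^v(\alpha,z)=\iota^*\sum_{d\in\K_v}\alpha^{v+d+D/z}
\prod_{r=1}^{d_\bullet+g}(\xi+rz)\prod_{i=1}^\ell B_{d_i}(D_i,z)\,
\unit_{\{-d\}},\\
B_{d_i}(D_i,z)=\frac{\prod_{r>d_i,\ \{r\}=\{d_i\}}(D_i+rz)}
{\prod_{r>0,\ \{r\}=\{d_i\}}(D_i+rz)}.
\end{gather*}
The series $I^v$ is homogeneous of degree $2g$, and it converges on $U$ by
Stirling's formula. The mirror map $\varsigma$ and the sections $\Upsilon_v$
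are determined by
\begin{equation}\label{eq:Upsilon}
I^0=F(\alpha)\bigl(\unit+\varsigma(\alpha)/z\bigr)+O(z^{-2}),\qquad
\Upsilon_v(\alpha,z)=L(\varsigma(\alpha),z)\,I^v(\alpha,z).
\end{equation}
In Theorem \ref{thm:main} we set $z=1$. In the large radius limit only the
term $d_i=-v_i$ survives in $\alpha^{-D/z}I^v$, so this series tends to
$\unit_v$. Hence $\varsigma-\sum a_iD_i\to0$ and $\Upsilon_v\to\unit_v$.

\begin{remark}
The mirror theorem shows in addition that $\Upsilon_0=F\unit$ and that
$\Upsilon_v$ is polynomial in $z$. We do not use these facts, but here is
the derivation. Allow arbitrary $b_{m+1},\dots,b_\ell\in\bN$ and replace
$d_\bullet$ by $\sum\varphi(b_i)d_i$ in $I^0$. The mirror theorem
\cite{CCIT}, \cite[Theorem 1.1]{Wan} says that $-zI^0(\alpha,-z)$ lies on
Givental's cone for $\cY$. For our $b_i$, the expansion \eqref{eq:Upsilon}
then forces $I^0=FL(\varsigma,z)^{-1}\unit$, and the tangent space to the
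cone at this point is $L(\varsigma,-z)^{-1}H^*_{\rm orb}(\cY)[z]$
\cite{Giv}. Append $b_{\ell+1}=v$ and differentiate in $\alpha_{\ell+1}$ at
$0$. This exhibits $I^v(\alpha,-z)$ as a tangent vector, as required.
\end{remark}

\subsection{A-Periods as $\Gamma$-Series}
For $d\in\K_v$ define
\begin{equation}\label{eq:Phi}
f_d(w)=\frac{\alpha^{d-w}\prod_{i=1}^\ell w_i\,\Gamma(w_i-d_i)}
{\Gamma(w_\bullet-d_\bullet-g)},\qquad
\Phi_v(a)=\sum_{d\in\K_v}\int_\cX f_d(D).
\end{equation}
Since $d\in\mu^{-1}\Z^\ell$, the function $f_d$ is holomorphic on the
polydisc $|w_i|<1/\mu$. Note that
\begin{equation}\label{eq:atzero}
w_i\,\Gamma(w_i-d_i)\big|_{w_i=0}=
\begin{cases}(-1)^{d_i}/d_i!&\text{if }d_i\in\Z_{\ge0},\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:A}
Let $\cL=\cO(\sum p_iD_i)$ with $p\in\Z^m\subset\Z^\ell$. At
$\tau=\varsigma(\alpha)$ we have
\begin{align*}
\Pi(\Upsilon_v,\iota^*\cL)&=(-1)^g\alpha^v\,\Phi_v(a-2\pi\iu p),\\
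\Pi(\Upsilon_v,\cO_{\rm pt})&=(2\pi\iu)^{n-1}
\sum_{d\in\K_v\cap\Z_{\ge0}^\ell}\frac{(d_\bullet+g)!}{d!}\,\alpha^{v+d}.
\end{align*}
\end{lemma}
\begin{proof}
By homogeneity and the unitarity of $L$,
\[
\Pi(\Upsilon_v,\cE)=\bigl((-1)^{\deg/2}I^v(\alpha,1),\Psi(\cE)\bigr)
=(-1)^g\bigl(I^v(\alpha,-1),\Psi(\cE)\bigr).
\]
Pairing with $\Psi(\cO_{\rm pt})=(2\pi\iu)^{n-1}[{\rm pt}]$ extracts the
coefficient of $\unit$, which gives the second formula.

For the first, the $d$-th term of $I^v$ lives on the sector $\{-d\}$. It is
paired with the component of $\Psi(\iota^*\cL)$ on the inverse sector, which
is
\[
\frac{\prod_i\Gamma(1-\{d_i\}+D_i)}{\Gamma(1+\xi)}\,
e^{2\pi\iu\sum_ip_i(D_i-d_i)}.
\]
To integrate over $\cY\cap\cX_{\{-d\}}$ is to integrate over $\cX$ against
$\xi\prod_iD_i^{\chi_i}$, where $\chi_i=1$ if $d_i\notin\Z$ and $\chi_i=0$
otherwise. The relation $\Gamma(1+w)=w\Gamma(w)$ gives
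\[
B_{d_i}(D_i,-1)\,\Gamma(1-\{d_i\}+D_i)\,D_i^{\chi_i}=D_i\Gamma(D_i-d_i),
\qquad
\frac{\xi\prod_{r=1}^{d_\bullet+g}(\xi-r)}{\Gamma(1+\xi)}
=\frac1{\Gamma(\xi-d_\bullet-g)}.
\]
Finally, the exponential factor replaces $a$ by $a-2\pi\iu p$ in
$\alpha^{d-D}$.
\end{proof}

\section{Equality of Periods for Calabi-Yau Hypersurfaces}

\subsection{The Contribution of a Vertex}\label{subsec:cube}
For $s\in(\C\setminus\Z)^{n'}$ with $0\le n'\le n$, and for large $|u|$, set
\[
G(s,u)=\sum_{l\in\Z_{\ge0}^{n'}}\frac{l_\bullet!}{l!}\,u^{-l_\bullet-1}
\prod_i\frac{2^{s_i+l_i}}{s_i+l_i}.
\]
Let $S_\pm$ be the half-strips $\{|\Re u-1|\le\frac12,\ \pm\Im u\ge0\}$.

\begin{lemma}\label{lem:cube}
There is $\eta=\eta(n)>0$ such that $G(s,\cdot)$ continues from $|u|\gg0$ to
a holomorphic function $G_\pm(s,\cdot)$ on the $2\eta$-neighbourhood of
$S_\pm$, with the following properties.
\begin{enumerate}
\item If $|\Im s_i|\le1$ and $\operatorname{dist}(s_i,\Z)\ge\delta>0$ for
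all $i$, then $|G_\pm(s,u)|\le A_\delta^{1+\|s\|}$, where $A_\delta$ depends
only on $n$ and $\delta$.
\item For $\frac12<u<\frac32$,
\[
\frac{G_-(s,u)-G_+(s,u)}{2\pi\iu}
=\frac{\prod_i\Gamma(s_i)}{\Gamma(s_\bullet)}\,u^{s_\bullet-1}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the lower semicircle with diameter $[0,2]$. A sum of $n'$ of its
points lies in the closed lower half-plane, and it is real only if it is an
even integer. These sums therefore form a compact set disjoint from $S_+$.
Let $\Lambda$ be a loop in $\C^\times$ which runs along the semicircle from
$2$ almost to $0$, circles $0$ once counterclockwise, and returns the same
way. If the circle is small, then for some $\eta>0$ all sums $x_\bullet$
with $x\in\Lambda^{n'}$ are at distance at least $3\eta$ from $S_+$. Put
\[
G_+(s,u)=\prod_i\frac1{e^{2\pi\iu s_i}-1}
\int_{\Lambda^{n'}}\frac{x^s}{u-x_\bullet}\frac{dx}{x},
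\]
where $\arg x_i=0$ at the start of $\Lambda$. For large $|u|$, expanding in
$1/u$ gives $G(s,u)$. The bound (1) is clear, since $\Lambda$ is a fixed
path in $\C^\times$. Define $G_-$ in the same way with the upper semicircle.

Both sides of (2) are holomorphic in $s\in(\C\setminus\Z)^{n'}$, so we may
assume $\Re s_i>0$. Then $G$ is also the expansion of
$\int_{[0,2]^{n'}}\frac{x^s}{u-x_\bullet}\frac{dx}x$, and so $G_\pm$ equals
this integral in the interior of $S_\pm$. By the Sokhotski-Plemelj formula,
the left-hand side of (2) is the integral of $x^s\frac{dx/x}{dx_\bullet}$
over the simplex $\{x_i>0,\ x_\bullet=u\}$. This is Dirichlet's integral,
whose value is the right-hand side. (For $n'=0$ we have $G=1/u$, and both
sides vanish.)
\end{proof}

\subsection{The Period of the Real Cycle}\label{subsec:real}

\begin{proposition}\label{prop:real}
The series $\Phi_v$ converges locally uniformly on $U$, and for all $a\in U$
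\[
\Phi_v(a)=g!\int_{C(a)}\Res\left(\frac{t^v}{(W-1)^{g+1}}\frac{dt}t\right).
\]
\end{proposition}
\begin{proof}
Fix $\lambda_0\in\bN_\R$ with $0<|(\lambda_0)^\sigma_i|<1/(2\mu)$ for all
$\sigma$ and $i\in\sigma$, and let $\delta$ be the least of these absolute
values. Let $\lambda=\zeta\lambda_0$ with $\zeta\in\C$, $|\zeta|=1$. Then
$(b+\lambda)^\sigma_i$ is at distance at least $\delta$ from $\Z$ for all
$b\in\bN$ and $i\in\sigma$.

Take $a$ real to begin with. For real $u$ near $1$ put
\[
\rho_\lambda(u)=\int_{\chT_\R\cap\{W=u\}}t^{v+\lambda}\,\frac{dt/t}{dW}.
\]
We have
$\rho_0(u)=\frac1{2\pi\iu}\int_{\Tube(C(a))}\frac{t^v}{W-u}\frac{dt}t$,
so the right-hand side of the proposition is the derivative
$\rho_0^{(g)}(1)$.

\smallskip\noindent\emph{Step 1: Brion's formula.}
For $|u|>2\ell$, integrate the series
\[
\frac{t^{v+\lambda}}{u-W}=\sum_{p\in\Z^\ell_{\ge0}}
\frac{p_\bullet!}{p!}\,u^{-p_\bullet-1}\,x^pt^{v+\lambda}
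\]
over the polytope $P_2$ of Lemma \ref{lem:polytope}, using \eqref{eq:Brion}.
The resulting sum over $(p,\sigma)$ converges absolutely, because $x_i\le2$
at each vertex and the denominators have modulus at least $\delta^n$. Given
$\sigma$, split $p$ into $l=(p_i)_{i\in\sigma}$ and
$k=(p_h)_{h\notin\sigma}$. Let $d\in\K_{v,\sigma}$ correspond to $k$, and
put
\[
s=(\lambda^\sigma_i-d_i)_{i\in\sigma}.
\]
By \eqref{eq:d}, the exponent of $t$ in $x^pt^{v+\lambda}$ is
$\sum_{i\in\sigma}(s_i+l_i)b_i$. At $y_\sigma$ we have $t^{b_i}=2/\alpha_i$
for $i\in\sigma$. This vertex therefore contributes
\[
\frac{\alpha^{d-\lambda^\sigma}}{\mu_\sigma}
\prod_{i\in\sigma}\frac{2^{s_i+l_i}}{s_i+l_i}
\]
to the integral of $x^pt^{v+\lambda}$. Summing over $l$ first, we obtain
\begin{equation}\label{eq:key}
\int_{P_2}\frac{t^{v+\lambda}}{u-W}\frac{dt}t
=\sum_\sigma\sum_{d\in\K_{v,\sigma}}
\frac{\alpha^{d-\lambda^\sigma}}{\mu_\sigma}\,
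\frac{(-\partial_u)^{k_\bullet}G(s,u)}{k!}.
\end{equation}

\smallskip\noindent\emph{Step 2: the jump.}
We have $\|s\|\le A(1+k_\bullet)$ and $k_\bullet!/k!\le\ell^{k_\bullet}$. So
Lemma \ref{lem:cube}(1) and Cauchy's inequality give
\begin{equation}\label{eq:bound}
\bigl|\partial_u^{k_\bullet}G_\pm(s,u)\bigr|/k!\le A^{1+k_\bullet}
\end{equation}
on the $\eta$-neighbourhood of $S_\pm$. By \eqref{eq:d}, the terms of
\eqref{eq:key} with $G_\pm$ in place of $G$ are then
$O((A\epsilon)^{k_\bullet})$. For small $\epsilon$ the two series thus
converge absolutely and uniformly in $u$ and $\zeta$, and also locally
uniformly for complex $a\in U$. By the identity theorem, \eqref{eq:key}
holds with $G_\pm$ in the interior of $S_\pm$.

Since $\chT_\R\cap\{W\le2\}\subset P_2$, the left-hand side of
\eqref{eq:key} jumps by $2\pi\iu\rho_\lambda(u)$ near $u=1$. The jump of the
right-hand side is a series that converges uniformly on the disc
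$|u-1|<\eta$, and its terms are given by Lemma \ref{lem:cube}(2).
Differentiating it $g$ times, we find
\begin{align*}
\rho^{(g)}_\lambda(1)
&=\sum_\sigma\sum_{d\in\K_{v,\sigma}}
\frac{\alpha^{d-\lambda^\sigma}}{\mu_\sigma}\,\frac{(-1)^{k_\bullet}}{k!}\,
\frac{\prod_{i\in\sigma}\Gamma(s_i)}{\Gamma(s_\bullet-k_\bullet-g)}\\
&=\sum_{d\in\K_v}\sum_\sigma
\frac{f_d(\lambda^\sigma)}{\mu_\sigma\prod_{i\in\sigma}\lambda^\sigma_i}.
\end{align*}
The second equality is \eqref{eq:atzero}, which also shows that
$f_d(\lambda^\sigma)=0$ unless $d\in\K_{v,\sigma}$.

\smallskip\noindent\emph{Step 3: localization.}
Average over the circle $|\zeta|=1$. The left-hand side is entire in
$\lambda$, so its average is $\rho_0^{(g)}(1)$. On the right, averaging
replaces $f_d$ by its homogeneous part of degree $n$, and \eqref{eq:loc}
turns the inner sum into $\int_\cX f_d(D)$. This proves the identity for
real $a$. The same averaging and the bound of Step 2 give the convergence of
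$\Phi_v$ on $U$. Both sides of the identity are holomorphic on $U$, so they
agree everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The group $K(\cX)$ is generated by the line bundles $\cL=\cO(\sum p_iD_i)$;
see \cite{BH}, and \cite{HL} for topological $K$-theory. So for ambient
classes it suffices to treat $\cE=\iota^*\cL$. Neither $\chY_\alpha$ nor the
integrand of Proposition \ref{prop:real} changes under
$a\mapsto a-2\pi\iu p$. By that proposition and Lemma \ref{lem:A}, the cycle
\[
C_{\iota^*\cL}=C(a-2\pi\iu p)\in H_{n-1}(\chY_\alpha;\Z)
\]
has the required periods.

Now let $\cE=\cO_{\rm pt}$. For $y\in\bM_\R$ let $T_y$ be the torus
$\{\log|t|=y\}$, oriented so that $\int_{T_y}dt/t=(2\pi\iu)^n$. Take $y_0$
in the convex set $\{\sum|x_i|<1\}$, which contains $P_{1/(2\ell)}$. On
$T_{y_0}$ we can expand
\[
\omega_v=-\alpha^vt^v\sum_{d\in\Z^\ell_{\ge0}}
\frac{(d_\bullet+g)!}{d!}\,x^d\,\frac{dt}t.
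\]
Taking the constant term in $t$ and comparing with Lemma \ref{lem:A}, we get
$\frac1{2\pi\iu}\int_{T_{y_0}}\omega_v=-\Pi(\Upsilon_v,\cO_{\rm pt})$.

Next choose $y$ so that the numbers $\langle b_i,y\rangle$ are distinct, and
let $\beta>0$ be the largest of them. For $r\gg0$, on $T_{ry}$ we have
$|W-1|\ge\text{const}\cdot e^{r\beta}$ and $|t^v|\le e^{rg\beta}$. Thus
$\int_{T_{ry}}\omega_v$ is independent of $r\gg0$ and is $O(e^{-r\beta})$,
so it is zero. The cycle $T_{ry}-T_{y_0}$ bounds in $\chT$. By
\eqref{eq:Leray} it is homologous to $\Tube(C_{\cO_{\rm pt}})$ for a unique
integral class $C_{\cO_{\rm pt}}$, which has the required periods. This
class is flat, because the same two tori serve for all nearby $a$. \qed

\section{Toric Complete Intersections}

In this section, which is not needed for Theorem \ref{thm:main}, we apply
the same calculation in the setting of \cite[Section 5.2]{Ir11}.

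\subsection{Nef Partitions}
We no longer assume that $\cX$ is Gorenstein. Take a partition
$\{1,\dots,m\}=I_0\sqcup\dots\sqcup I_c$. Let $\varphi_j$ be the piecewise
linear function which is $1$ on the ray vectors indexed by $I_j$ and $0$ on
the others. Assume that all $\varphi_j$ are convex, and that
$\varphi_1,\dots,\varphi_c$ are integral on each cone. Put
$\xi_j=\sum_{i\in I_j}D_i$ and $g_j=\varphi_j(v)$. Let $\cY$ be a
quasi-smooth complete intersection of divisors in the classes
$\xi_1,\dots,\xi_c$.

The extra vectors $b_h\in\Delta\cap\bN$, $h>m$, satisfy
$\sum_j\varphi_j(b_h)\le1$. We add $h$ to $I_j$ if $j\ge1$ and
$\varphi_j(b_h)=1$, and to $I_0$ if there is no such $j$. Write $s^{(j)}$
for the part of a vector $s$ indexed by $I_j$, and set
$W^{(j)}=x^{(j)}_\bullet$. By convexity, for all $h$ and $0\le j\le c$,
\begin{equation}\label{eq:nef}
(b_h^\sigma)^{(j)}_\bullet\le\varphi_j(b_h)\le(e_h)^{(j)}_\bullet.
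\end{equation}
In $I^v$, replace the factor $\prod_r(\xi+rz)$ by
$\prod_{j=1}^c\prod_{r=1}^{d^{(j)}_\bullet+g_j}(\xi_j+rz)$, and define
$\varsigma$ and $\Upsilon_v$ by \eqref{eq:Upsilon}. The $z$-dependent
A-period of \cite[Section 3.2]{Ir11} is
\[
\Pi_z(\Upsilon_v,\cE)=\bigl(\Upsilon_v(\alpha,-z),\,
L(\varsigma,z)z^{\dim\cY-\deg/2}z^{\xi_0}\Psi(\cE)\bigr).
\]
Here $L$ cancels, and $z^{\dim\cY-\deg/2}$ is adjoint to $z^{\deg/2}$. The
$d$-th term of $I^v$ is homogeneous of degree
$2(g_1+\dots+g_c-d^{(0)}_\bullet)$. The calculation of Lemma \ref{lem:A}
therefore gives
\begin{equation}\label{eq:Aci}
\Pi_z(\Upsilon_v,\iota^*\cL)=\alpha^v\,\Phi_v(a-2\pi\iu p),
\end{equation}
where $\Phi_v$ is now formed as in \eqref{eq:Phi} from
\begin{equation}\label{eq:fci}
f_d(w)=z^{g_1+\dots+g_c+(w-d)^{(0)}_\bullet}\,
\frac{\alpha^{d-w}\prod_iw_i\,\Gamma(w_i-d_i)}
{\prod_{j=1}^c\Gamma\bigl((w-d)^{(j)}_\bullet-g_j\bigr)}.
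\end{equation}

\subsection{Oscillatory Residue Integrals}

\begin{theorem}[{Iritani \cite[Theorem 5.7]{Ir11}}]\label{thm:ci}
Let $a\in U$ be real, let $z>0$, and put
$C_\R=\chT_\R\cap\{W^{(1)}=\dots=W^{(c)}=1\}$. Then
\[
\Pi_z(\Upsilon_v,\cO_\cY)=\Bigl(\prod_{j=1}^cz^{g_j}g_j!\Bigr)
\int_{C_\R}\Res\left(\frac{\alpha^vt^ve^{-W^{(0)}/z}}
{\prod_{j=1}^c(W^{(j)}-1)^{g_j+1}}\frac{dt}t\right).
\]
For $\cE\in K(\cX)$, the A-period $\Pi_z(\Upsilon_v,\iota^*\cE)$ is an
integral combination of monodromy transforms of this function, the prefactor
$\alpha^v$ being held fixed.
\end{theorem}
\begin{proof}
The last assertion follows from \eqref{eq:Aci}. For the first, note that by
\eqref{eq:nef} the proof of Lemma \ref{lem:polytope} allows a separate bound
$R_j\ge1/(2\ell)$ on each block $I_j$. For $R\ge1/z$ let $P(R)$ be the
polytope with $R_0=Rz$ and $R_1=\dots=R_c=2$.

\smallskip\noindent\emph{The residue integral.}
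Since $C_\R$ may be noncompact, we first construct its tube. A point of
$\chT_\R$ with $|W^{(j)}-1|\le\frac12$ for all $j\ge1$ lies in some $P(R)$.
As in Lemma \ref{lem:trivial}, there is then a $\sigma$ with
$x_h=O(\epsilon^\kappa)$ for $h\notin\sigma\cup I_0$. Hence
$dW^{(j)}=\sum_{i\in\sigma\cap I_j}x_ib_i+O(\epsilon^\kappa)$ for $j\ge1$,
and these $c$ differentials are linearly independent, uniformly in the
point. In logarithmic coordinates, $W^{(1)},\dots,W^{(c)}$ are also bounded
within complex distance $1$ of such points.

Apply the implicit function theorem on the complexified normal spaces of
$C_\R$. For $u$ in a small polydisc around $(1,\dots,1)$ it gives a
uniformly $C^1$-small deformation $C_u\subset\{W^{(j)}=u_j,\ j\ge1\}$ of
$C_\R$. This deformation is holomorphic in $u$, and it is the positive real
locus when $u$ is real. On $C_u$ we have $\Re x_i\ge|x_i|/2$, and
$\sum|x_i|$ grows exponentially in $\log|t|$. So
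\[
\rho_\lambda(u)=\int_{C_u}t^{v+\lambda}e^{-W^{(0)}/z}
\frac{dt/t}{dW^{(1)}\wedge\dots\wedge dW^{(c)}}
\]
converges and is holomorphic in $u$ and $\lambda$. The tube of $C_\R$ is the
union of the $C_u$ over a small torus around $(1,\dots,1)$. By Cauchy's
formula, what we must prove is that
$\prod_j(z\partial_{u_j})^{g_j}\rho_0=\Phi_v(a)$ at $u=(1,\dots,1)$.

\smallskip\noindent\emph{Brion's formula.}
Expand $e^{-W^{(0)}/z}$ and each $1/(u_j-W^{(j)})$ in monomials. With the
same notation, Step 1 of Proposition \ref{prop:real} gives, for large
$|u_j|$,
\begin{equation}\label{eq:keyci}
\int_{P(R)}\frac{t^{v+\lambda}e^{-W^{(0)}/z}}{\prod_{j=1}^c(u_j-W^{(j)})}
\frac{dt}t=\sum_\sigma\sum_{d\in\K_{v,\sigma}}
\frac{\alpha^{d-\lambda^\sigma}}{\mu_\sigma}\,E_R\prod_{j=1}^c
\frac{(-\partial_{u_j})^{k^{(j)}_\bullet}G(s^{(j)},u_j)}{k^{(j)}!}.
\end{equation}
Here, with $\theta=s^{(0)}_\bullet-k^{(0)}_\bullet$,
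\begin{gather*}
E_R=\frac{(-1)^{k^{(0)}_\bullet}z^\theta}{k^{(0)}!}
\prod_{i\in\sigma\cap I_0}\gamma(s_i,R),\\
\gamma(s_i,R)=\sum_{l\ge0}\frac{(-1)^lR^{s_i+l}}{l!\,(s_i+l)}
=\Gamma(s_i)-\int_R^\infty x^{s_i-1}e^{-x}dx.
\end{gather*}

\smallskip\noindent\emph{The limit $R\to\infty$.}
We bound $E_R$ independently of $R$. Let $K=A(1+k_\bullet)$, with $A$ an
integer so large that $K\ge\|s\|$, and put $r=\min(R,K)$. The series for
$\gamma$ gives $|\gamma(s_i,r)|\le e^Kr^{\Re s_i}/\delta$. If $R>K$, then
\[
|\gamma(s_i,R)-\gamma(s_i,K)|\le K^{\Re s_i-K}\Gamma(K)\le K^{\Re s_i}.
\]
Also $1/k_h!\le e^Kr^{-k_h}$. Together these give
$|E_R|\le A^K(rz)^{\Re\theta}$. By \eqref{eq:d} and \eqref{eq:nef} we have
$\Re\theta\le A$. Hence $|E_R|\le A^K(Kz)^A$ whenever $Kz\ge1$, which
excludes only finitely many $k$.

By this bound and \eqref{eq:bound}, the series in \eqref{eq:keyci} converges
uniformly in $R$, $\zeta$ and $u$, when each $u_j$ lies in the
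$\eta$-neighbourhood of $S_+$ or of $S_-$. The required smallness of
$\epsilon$ does not depend on $z$. Continue \eqref{eq:keyci} into the
interiors of the half-strips and let $R\to\infty$. This replaces
$\gamma(s_i,R)$ by $\Gamma(s_i)$, and $P(R)$ by
$\{x_i\le2\text{ for }i\notin I_0\}$. Now take the jump in every $u_j$. On
the left we get $(2\pi\iu)^c\rho_\lambda(u)$, and on the right we use Lemma
\ref{lem:cube}(2). With $f_d$ as in \eqref{eq:fci}, this yields
\[
\prod_{j=1}^c(z\partial_{u_j})^{g_j}\rho_\lambda\Big|_{u=(1,\dots,1)}
=\sum_{d\in\K_v}\sum_\sigma
\frac{f_d(\lambda^\sigma)}{\mu_\sigma\prod_{i\in\sigma}\lambda_i^\sigma}.
\]
Averaging over $|\zeta|=1$ and applying \eqref{eq:loc} completes the proof.
\end{proof}

\begin{remark}
For $c=0$, Theorem \ref{thm:ci} is the formula \cite[Theorem 4.14]{Ir09} for
the oscillatory integral over $\chT_\R$, from which the proof in \cite{Ir11}
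starts.
\end{remark}

\end{document}
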